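\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}[section]
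\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Local times and the spectral measure]{On the tails of the local times of Gaussian fields with stationary increments and arbitrary spectral measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the local time at zero, over the unit cube, of a vector-valued Gaussian field with stationary increments. We show that $\sqrt[n]{\E Z^n}$ is comparable to the volume $V(n)$ of an explicit body built from the spectral measure, under a sublinear growth condition on $V$. Self-similarity, local nondeterminism and independence of the coordinates are not assumed. For self-similar fields with a regular spectrum, the growth exponent is the trace of the scaling matrix divided by the dimension of the spectrum. We then prove that $\sqrt[n]{\E Z^n}$ is asymptotic to the best lower bound given by a Gaussian change of measure if and only if the normalized additive energy of the spectrum tends to zero. This yields the exact tail constant for self-similar fields with spectrum on a curved cone, and for random Fourier series with sparse frequencies.
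\end{abstract}

\maketitle

\section{Introduction}

Let $X_t=(X^1_t,\dots,X^d_t)$, $t\in\R^N$, be a centered Gaussian field. Throughout, $X$ is measurable, continuous in mean square, and has stationary increments. We do not ask that $X_0=0$, so stationary fields are included. Let $\cH$ be the closed real subspace of $L^2(\PP)$ spanned by the variables $X^i_t$. With $e_t(u):=e^{2\pi i\,t\cdot u}$, the spectral representation \cite{Yaglom} reads
\begin{equation}\label{spectral}
X_t=X_0+\sum_{j=1}^N t_jY_j+\int_{\R^N\setminus\{0\}}(e_t(u)-1)\,M(\mathrm du).
\end{equation}
Here $Y_j\in\cH^d$, and $M$ is an orthogonal random measure with values in $(\cH+i\cH)^d$ such that $M(-B)=\overline{M(B)}$. For $\xi\in\R^d$, the spectral measure of $\xi\cdot X$ is $\mu_\xi(B):=\E|\xi\cdot M(B)|^2$. It is symmetric and integrates $\min(1,|u|^2)$.

We write $\cI:=[0,1]^N$, $\|Z\|_n:=\sqrt[n]{\E Z^n}$ and $\hat\nu(t):=\int e_t\dd\nu$. For $k\in\Z^N$, the \emph{cell} $Q_k$ is the set of points whose coordinates round to $k$, with ties broken towards zero, so that $Q_{-k}=-Q_k$. The standard basis of $\R^d$ is $\mathbf e_1,\dots,\mathbf e_d$, the transpose is $\dagger$, and $g\otimes g'$ is the operator $\langle g',\cdot\rangle g$. The letters $c,C$ denote positive constants that may depend on the field but not on $n$, and $a\asymp b$ means $cb\le a\le Cb$.

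\begin{dfn}
The local time of $X$ at $0$ over $\cI$ is the limit $Z$ in $L^2(\PP)$, as $\varepsilon\downarrow0$, of
$$Z_\varepsilon:=\int_{\cI}(2\pi\varepsilon)^{-d/2}e^{-|X_t|^2/(2\varepsilon)}\dd t .$$
\end{dfn}

The order of $\log\PP(Z>x)$ was found by Kasahara, K\^ono and Ogawa \cite{KKO} for locally nondeterministic processes with $N=d=1$ and a regularly varying variance. Estimates for fields were obtained under strong local nondeterminism in \cite{Xiao,BMX,LeeXiao}. Spectral conditions for that property are given in \cite{LuanXiao}, and a weaker form of it is used for the stochastic wave equation in \cite{Lee}. Chen, Li, Rosi\'nski and Shao \cite{CLRS} proved that the tail constants exist for the local time and the intersection local times of fractional Brownian motion, and gave bounds for them. As far as we know, such constants have been identified only for fields built from Markov processes; see \cite{Chen}.

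Our starting point is the work of Kalbasi and Mountford \cite{KM}. They consider fields with the following property, in which $\omega^\alpha\circ t:=(\omega^{\alpha_1}t_1,\dots,\omega^{\alpha_N}t_N)$.

\smallskip\noindent
\textbf{Property $\mathfrak S$ (Diagonal Self-Similarity): }
For some $\alpha\in(0,\infty)^N$ and some $d\times d$ matrix $\bH$, the fields $(X_{\omega^\alpha\circ t})_t$ and $(\omega^{\bH}X_t)_t$ have the same law for all $\omega>0$.
\smallskip

When the ratios $\alpha_i/\alpha_j$ are rational and all moments of $Z$ are finite, they show that $\|Z\|_n/n^{\tr\bH/\sum\alpha_i}$ has a limit in $(0,\infty]$, which is finite under strong local nondeterminism. They also observe that without this hypothesis the exponent can be wrong. Two questions remain. What is the true growth rate for a general field? And what is the constant?

Our answer to the first question uses the following quantities. For real $m>0$ put
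\begin{equation}\label{defV}
\sigma_m^2(\xi):=\sum_{k\ne0}\min\Bigl(\frac1m,\mu_\xi(Q_k)\Bigr),\quad
\cB_m:=\{\xi\in\R^d:\sigma_m(\xi)\le1\},\quad V(m):=\vol\cB_m .
\end{equation}
Thus $\sigma_m^2(\xi)$ is the variance left in $\xi\cdot X$ when each cell may contribute at most $1/m$. The sets $\cB_m$ are closed neighborhoods of $0$ that increase to $\R^d$.

\smallskip\noindent
\textbf{Property $\fG$ (Sublinear Growth): }
$V(1)<\infty$, and there is $\beta<1$ such that $V(n)\le C(n/m)^\beta V(m)$ for all $1\le m\le n$.
\smallskip

This property holds whenever $V(n)\asymp n^\lambda$ with $\lambda<1$, which is the range of exponents in \cite{KM}. It also holds for every real-valued field that is self-similar of index $H\in(0,1)$ in the usual sense, whatever its (nonzero) spectral measure.

Under Property $\fG$ we prove that $\|Z\|_n\asymp V(n)$. For the second question we find a dichotomy of an arithmetic nature. The moments are given asymptotically by a variational problem over Gaussian measures exactly when the spectrum has few solutions of $k_1+k_2=k_3+k_4$. We solve that variational problem for two classes of fields. In the other case of the dichotomy, which contains fractional Brownian motion, we prove that the Gaussian value is exceeded, but we do not identify the constant.

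The results are stated in Section \ref{Results}, and Section \ref{Moments} recalls how tails relate to moments. Sections \ref{Upper} and \ref{Lower} determine the order of the moments, and Section \ref{Dichotomy} proves the dichotomy. Sections \ref{Exponents} and \ref{Limit} compute exponents and constants. Three lemmas of Fourier analysis are in the Appendix.

\section{Main Results}\label{Results}

Put $V^*(m):=\sum_{j\ge0}2^{-j}V(2^jm)$. Under Property $\fG$ we have $V^*\asymp V$ on $[1,\infty)$.

\begin{thm}\label{order}
(a) If $V^*(1)<\infty$, then $Z$ exists and $\|Z\|_n\le C_{N,d}V^*(n)$ for all $n\ge1$, with a constant depending only on $N$ and $d$.

(b) Under Property $\fG$ we have $\|Z\|_n\asymp V(n)$, and for all large $n$
$$\PP\bigl(Z>CV(n)\bigr)\le e^{-n}\le\PP\bigl(Z>cV(n)\bigr).$$
\end{thm}
\begin{proof} See Sections \ref{Upper} and \ref{Lower}. \end{proof}

Let $\cA$ be the set of invertible self-adjoint operators $0\le A\le I$ on $\cH$ such that $I-A$ is of trace class. For $A\in\cA$, let $\PP_A$ be the measure under which each $g\in\cH$ is centered Gaussian with variance $\langle Ag,g\rangle$. Its entropy relative to $\PP$ is
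$$\Ent(A):=\tfrac12\tr(A-I-\log A).$$
For any bounded $A\ge0$ we set
$$C_A(t):=\bigl(\langle AX^i_t,X^j_t\rangle\bigr)_{i,j},\qquad p_A(t):=\det(2\pi C_A(t))^{-1/2},\qquad \ell(A):=\int_{\cI}p_A(t)\dd t .$$
For $A\in\cA$, the number $\ell(A)$ is the mean local time under $\PP_A$.

\begin{dfn}
The \emph{Gaussian bound} is
$$G_n:=\sup_{A\in\cA}e^{-\Ent(A)/n}\,\ell(A).$$
The \emph{additive energy} of a nonnegative sequence $(a_k)_{k\in\Z^N}$ is $\En(a):=\sum_{k_1+k_2=k_3+k_4}a_{k_1}a_{k_2}a_{k_3}a_{k_4}$. The normalized energy of $X$ at level $n$ is $\cE_n:=n^{-3}\En(a)$, where $a_0:=0$ and
\begin{equation}\label{defa}
a_k:=\min\Bigl(1,\;n\sup_{\xi\in\cB_n}\mu_\xi(Q_k)\Bigr),\qquad k\ne0 .
\end{equation}
\end{dfn}

Under Property $\fG$ the weights $a_k$ have total mass of order $n$, so $\cE_n$ is bounded. The next theorem is our main result.

\begin{thm}\label{dichotomy}
Assume Property $\fG$. Then $\liminf_n\|Z\|_n/G_n\ge1$, and along any sequence of integers $n\to\infty$,
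$$\frac{\|Z\|_n}{G_n}\longrightarrow1\qquad\text{if and only if}\qquad\cE_n\longrightarrow0 .$$
\end{thm}
\begin{proof} See Sections \ref{Lower} and \ref{Dichotomy}. \end{proof}

We now return to the fields of \cite{KM}. Let $\cR:=\{u:1\le\sum_i|u_i|^{1/\alpha_i}<2\}$, and call an \emph{$r$-box} any translate of $r^\alpha\circ Q_0$. We say that the spectrum has \emph{regular dimension} $D>0$ if, for each $r\le1$, the restriction of $\sum_i\mu_{\mathbf e_i}$ to $\cR$ is carried by at most $Cr^{-D}$ $r$-boxes and gives mass at most $Cr^D$ to every $r$-box.

\begin{thm}\label{selfsimilar}
Assume Property $\mathfrak S$, and that $\mu_\xi(\cR)>0$ for every $\xi\ne0$.

(a) If $\bH=HI$ and $Hd<\min_i\alpha_i$, then Property $\fG$ holds.

(b) If the spectrum has regular dimension $D>\tr\bH$, then Property $\fG$ holds, and
$$\|Z\|_n\asymp n^{\tr\bH/D},\qquad-\log\PP(Z>x)\asymp x^{D/\tr\bH}\quad\text{for large }x .$$
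\end{thm}
\begin{proof} See Section \ref{Exponents}. \end{proof}

\begin{remark}
So the sum $\sum\alpha_i$ in \cite{KM} has to be replaced by the dimension of the spectrum. In their example of a wrong exponent, $B^H_1(s)-B^H_2(t)$, the spectrum lies on two lines and $D=1$. For $\alpha=(1,\dots,1)$ every $D\in[1,N]$ occurs: take the product of $r^{-1-2H}\mathrm dr$ and a symmetric Ahlfors regular measure of dimension $D-1$ on the sphere.
\end{remark}

\begin{cor}\label{intersection}
Let $X^{(1)},\dots,X^{(q)}$ be independent fields as in Section 1, indexed by $\R^{N_1},\dots,\R^{N_q}$, each with $d$ independent identically distributed (iid) coordinates. Suppose that their volume functions satisfy $V_i(n)\asymp n^{\lambda_i}$, where $\lambda_1\le\dots\le\lambda_q$ and $\lambda:=\lambda_1+\dots+\lambda_{q-1}<1$. Then their intersection local time $Z$, that is, the local time of $(X^{(i)}_{t_i}-X^{(i+1)}_{t_{i+1}})_{i<q}$, satisfies $\|Z\|_n\asymp n^\lambda$.
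\end{cor}
\begin{proof} See Section \ref{Exponents}. \end{proof}

\begin{remark}
The threshold $1$ in Property $\fG$ cannot be raised. Let $X$ be the difference $B^{H_1}(s)-B^{H_2}(t)$ of independent fractional Brownian motions in $\R^d$, with $1/d<H_1<H_2$ and $1/H_1+1/H_2>d$. The proof of Corollary \ref{intersection} gives $V(n)\asymp n^{H_1d}$. With probability at least $e^{-Cn}$ both motions stay in the ball of radius $n^{-H_2}$, the first until time $n^{1-H_2/H_1}$ and the second until time $1$. Since $\|Z\|_n\ge\|Z_\varepsilon\|_n$, this gives $\|Z\|_n\ge cV(n)\,n^{(H_2-H_1)(d-1/H_1)}$.
\end{remark}

The last two theorems give exact constants. Let $\Gamma=-\Gamma$ be a compact $C^1$ submanifold of the unit sphere of $\R^N$, without boundary and of dimension $D-1\ge1$. Let $\Sigma:=\{r\theta:r>0,\ \theta\in\Gamma\}$, and let $T_u$ be the tangent space of $\Sigma$ at $u$. We call $\Sigma$ \emph{curved} if $\{u\in\Sigma:z\in T_u\}$ has zero surface measure for every $z\ne0$. An example is the light cone in $\R^N$, $N\ge3$; the corresponding fields solve the wave equation. For a function $w$ on $\R^N$ and $y\in T_u$, put $\cP_uw(y):=\int_{T_u^\perp}w(y+z)\dd z$.

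\begin{thm}\label{cone}
Let $X$ have iid coordinates, with $X_0=0$ and $Y_j=0$ in \eqref{spectral}. Suppose that the spectral measure of a coordinate is $f$ times the surface measure of a curved cone $\Sigma$, where $f$ is even, positive, continuous and homogeneous of degree $-D-2H$, with $0<H<1$. Assume $\lambda:=Hd/D<1$, and put $\gamma:=D/(D+2H)$ and
$$b:=\frac{\pi\gamma}{D\sin\pi\gamma}\;\inf_\rho\int_\Gamma f(\theta)^\gamma\int_{T_\theta}\bigl(\cP_\theta(\rho^{1+2/d})(y)\bigr)^\gamma\dd y\dd\theta ,$$
where $\rho$ runs over the bounded probability densities on $\cI$. Then $0<b<\infty$, and
$$\lim_{n\to\infty}\frac{\|Z\|_n}{n^\lambda}=e^{-\lambda}\bigl(2\pi b^{1/\gamma}\bigr)^{-d/2},\qquad
\lim_{x\to\infty}\frac{-\log\PP(Z>x)}{x^{1/\lambda}}=\lambda\bigl(2\pi b^{1/\gamma}\bigr)^{D/(2H)} .$$
\end{thm}
\begin{proof} See Section \ref{Limit}. \end{proof}

\begin{thm}\label{series}
Let $X$ have iid stationary coordinates with covariance function $\sum_{k\in\Z^N\setminus\{0\}}m_ke_t(k)$. Suppose that $\#\{k:m_k>1/s\}$ is regularly varying as $s\to\infty$, with index $\gamma\in(\frac d{d+2},1)$, and put $\lambda:=\frac d2(\frac1\gamma-1)$. Let $S_n$ be a set of $n$ frequencies with the largest masses $m_k$, and let $m_n^*$ be the $n$-th largest mass. Then
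$$\liminf_{n\to\infty}\;(nm_n^*)^{d/2}\|Z\|_n\ge(2\pi)^{-d/2}e^{-\lambda}\Bigl(\frac{\sin\pi\gamma}{\pi\gamma}\Bigr)^{d/(2\gamma)},$$
and the sequence converges to the right-hand side if and only if $\En(\mathbf 1_{S_n})=o(n^3)$.
\end{thm}
\begin{proof} See Section \ref{Limit}. \end{proof}

\begin{remark}
Let $k_1,k_2,\dots$ be distinct positive integers, let $g_j,g_j'$ be iid standard normal, and let
$$X_t=\sum_{j\ge1}j^{-1}\bigl(g_j\cos2\pi k_jt+g_j'\sin2\pi k_jt\bigr).$$
By Theorem \ref{order}, $-\log\PP(Z>x)\asymp x^2$ for every choice of frequencies. By Theorems \ref{series} and \ref{Kasahara},
$$-\log\PP(Z>x)\sim\tfrac12\pi^3x^2$$
if and only if $\{k_1,\dots,k_n\}$ has additive energy $o(n^3)$. This is the case for the squares, by the divisor bound, and for lacunary sequences. It fails for $k_j=j$.
\end{remark}

\section{Formulation in terms of moments}\label{Moments}

For every $n$ we have
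\begin{equation}\label{moment}
\E Z_\varepsilon^n=\int_{\cI^n}\det\bigl(2\pi(\varepsilon I+\cov[X_{t_1},\dots,X_{t_n}])\bigr)^{-1/2}\dd t_1\cdots\mathrm dt_n .
\end{equation}
As $\varepsilon\downarrow0$, the integrand increases to a limit $K_n$. Suppose that every $K_n$ is integrable. Then $\E Z_\varepsilon Z_{\varepsilon'}\to\int K_2$, so $Z_\varepsilon$ is Cauchy in $L^2$ and bounded in every $L^n$. Hence $Z$ exists and $\E Z^n=\int K_n$. This is classical \cite{Pitt}, and the same limit is obtained with indicators of balls in place of Gaussian kernels, as in \cite{KM}. Limits for moments are turned into limits for tails by the following result.

\begin{thm}[Kasahara {\cite[Theorem 4]{Kasahara}}]\label{Kasahara}
Let $\lambda,a\in(0,\infty)$. Then $\|Z\|_n\sim an^\lambda$ if and only if $-\log\PP(Z>x)\sim\lambda e^{-1}(x/a)^{1/\lambda}$.
\end{thm}

We also record some facts about $A\in\cA$. If $g_j$ are orthonormal eigenvectors with eigenvalues $\kappa_j$, then $\PP_A$ has the density
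$$D_A=(\det A)^{-1/2}\exp\Bigl(-\frac12\sum_j(\kappa_j^{-1}-1)g_j^2\Bigr)\le(\det A)^{-1/2}.$$
From the formula for $\Ent(A)$ we get, for $0<\delta<1$,
\begin{equation}\label{eigen}
\tr(I-A)^2\le4\Ent(A),\qquad\#\{j:\kappa_j<\delta\}\le\frac{2\Ent(A)}{\delta-1-\log\delta}.
\end{equation}

\section{Upper bound}\label{Upper}

As in \cite{Berman,Pitt}, we integrate out one point at a time. Local nondeterminism would bound the conditional variance at every point. We bound only the measure of the set where it is small, and for this stationarity is enough.

\begin{lem}\label{flat}
Let $\xi\in\R^d$ and $m>0$. There are a symmetric measure $\nu$ with $\nu(Q_0)=0$ and $\nu(Q_k)=\min(1/m,\mu_\xi(Q_k))$ for $k\ne0$, a self-adjoint contraction $W$ of $\cH$, a subspace $S_0\subset\cH$ of dimension at most $N+1$, and vectors $U_t\in\cH$, such that
$$W(\xi\cdot X_t)-U_t\in S_0,\qquad\langle U_s,U_t\rangle=\hat\nu(s-t),$$
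and
\begin{equation}\label{bessel}
\int_{\cI}\langle g,U_t\rangle^2\dd t\le\frac{C_N}m\|g\|^2\qquad\text{for all }g\in\cH .
\end{equation}
\end{lem}
\begin{proof}
Let $\phi$ equal $\min(1,(m\mu_\xi(Q_k))^{-1/2})$ on $Q_k$ for $k\ne0$, and $0$ on $Q_0$. Put $\nu:=\phi^2\mu_\xi$. The map $\psi\mapsto\int\psi\dd(\xi\cdot M)$ identifies the real Hilbert space of all $\psi\in L^2(\mu_\xi)$ satisfying $\psi(-u)=\overline{\psi(u)}$ with a subspace of $\cH$. Let $W$ be multiplication by $\phi$ on this subspace and $0$ on its orthogonal complement, and let $U_t$ correspond to $\phi e_t$. By \eqref{spectral}, $W(\xi\cdot X_t)-U_t$ is an affine function of $t$, which gives $S_0$.

If $\psi$ represents the projection of $g$, then $\langle g,U_t\rangle$ is the Fourier transform of $\bar\psi\phi\,\mu_\xi$. The total variation of this measure on $Q_k$ is at most $(m^{-1}\int_{Q_k}|\psi|^2\dd\mu_\xi)^{1/2}$. So \eqref{bessel} follows from Lemma \ref{sieve}.
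\end{proof}

We say that a bounded operator $A\ge0$ has \emph{defect at most $r$} if $A\ge\frac12P$ for some orthogonal projection $P$ whose kernel has dimension at most $r$. Put
$$\cO_A(t):=\{\xi\in\R^d:\xi\cdot C_A(t)\xi\le\tfrac14\}.$$
The volume of this ellipsoid is $p_A(t)$ times a constant depending only on $d$.

\begin{lem}\label{key}
If $A$ has defect at most $r$, then for every $m>0$
$$\int_{\cI}\vol\bigl(\cO_A(t)\setminus\cB_m\bigr)\dd t\le C_N\frac{r+1}m\,V^*(m).$$
\end{lem}
\begin{proof}
Fix $\xi\notin\cB_m$ and apply Lemma \ref{flat}. Then $\|U_t\|^2=\sigma_m^2(\xi)>1$. Let $S:=S_0+W(\ker P)$, and let $P_S$ be the orthogonal projection onto $S$. If $\xi\in\cO_A(t)$, then
$$\dist(U_t,S)^2\le\dist(\xi\cdot X_t,\ker P)^2\le\tfrac12 ,$$
and hence $\|P_SU_t\|^2>\frac12$. Summing \eqref{bessel} over an orthonormal basis of $S$ gives $\int_{\cI}\|P_SU_t\|^2\dd t\le C_N\dim S/m$. By Markov's inequality,
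$$\vol\{t\in\cI:\xi\in\cO_A(t)\}\le C_N(r+1)/m .$$
Use this with $2^jm$ in place of $m$, integrate over $\xi\in\cB_{2^{j+1}m}\setminus\cB_{2^jm}$, and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(a)]
Let $0\le j<n$, and let $P$ be the projection onto the orthogonal complement of the coordinates of $X_{t_1},\dots,X_{t_j}$. Then $C_P(t)$ is the conditional covariance of $X_t$ given these variables, so that
$$K_{j+1}(t_1,\dots,t_j,t)=K_j(t_1,\dots,t_j)\,p_P(t),\qquad K_0:=1 .$$
Since $P$ has defect at most $nd$, Lemma \ref{key} with $m=n$ gives $\ell(P)\le C_{N,d}V^*(n)$. Therefore $\int K_n\le(C_{N,d}V^*(n))^n<\infty$.
\end{proof}

From here until the end of Section \ref{Dichotomy} we assume Property $\fG$. The function $\sigma_m$ is even, subadditive and nondecreasing along rays, because each $\xi\mapsto\mu_\xi(Q_k)^{1/2}$ is a seminorm. Also $\sigma_{x^2m}(\xi/x)=\sigma_m(\xi)/x$, so that for any field
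\begin{equation}\label{scaling}
\{\sigma_m\le x\}=x\,\cB_{x^2m},\qquad x>0 .
\end{equation}

\begin{lem}\label{basis}
For $m\ge1$ the set $\cB_m$ is compact. Let $\Xi_m$ be a matrix whose columns lie in $\cB_m$ and maximize $\Delta_m:=|\det\Xi_m|$. Then $\Delta_m\asymp V(m)$, and
\begin{equation}\label{cramer}
|\Xi_m^{-1}\xi|_\infty\le\Delta_n/\Delta_m\le Cn/m\qquad\text{for }1\le m\le n\text{ and }\xi\in\cB_n .
\end{equation}
Let $\xi_1,\dots,\xi_d$ be the columns of $\Xi_n$, and put $b_k:=n\sum_i\mu_{\xi_i}(Q_k)$ for $k\ne0$. Then $|\xi_i|\le Cn$, and
$$a_k\asymp\min(1,b_k),\qquad\sum_k\min(1,b_k)\le dn,\qquad\#\{k:b_k>y\}\le Cny^{-1/3}\quad(y\ge1).$$
\end{lem}
\begin{proof}
If the columns of $\Xi$ lie in $\cB_m$, then $\Xi[-1,1]^d\subset\{\sigma_m\le d\}$. By \eqref{scaling} and Property $\fG$, this gives $|\det\Xi|\le CV(m)$. Since $\cB_m$ is a closed neighborhood of $0$, it must be compact. The first inequality in \eqref{cramer} is Cramer's rule, because $\cB_m\subset\cB_n$. For $m=n$ it shows that $\cB_n\subset\Xi_n[-1,1]^d$. Hence $\Delta_n\asymp V(n)$ and $a_k\asymp\min(1,b_k)$, and the second inequality in \eqref{cramer} follows from Property $\fG$.

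The bound on $\sum\min(1,b_k)$ holds because $\xi_i\in\cB_n$. It gives the last claim for bounded $y$. Taking $m=1$ in \eqref{cramer}, we get $|\xi_i|\le Cn$ and so $b_k\le Cn^3$. For $1\le m\le n$, \eqref{cramer} gives $\sigma_m(cm\xi_i/n)\le d$. Thus at most $d^2m$ cells satisfy $n\mu_{\xi_i}(Q_k)\ge c^{-2}(n/m)^3$, which covers the remaining values of $y$.
\end{proof}

To \emph{normalize at level $n$} means to replace $X$ by $\Xi_n^\dagger X$. This replaces each $\cB_m$ by $\Xi_n^{-1}\cB_m$ and $\xi_i$ by $\mathbf e_i$. It divides all the quantities $V(m)$, $\|Z\|_j$, $\ell(A)$ and $G_j$ by $\Delta_n$, and it does not change $\cH$, $b_k$ or $\cE_n$. After normalization $V(n)\asymp1$.

\begin{lem}\label{tight}
Normalize at level $n$. For all $L,\delta>0$ there is $R$, independent of $n$, such that every $A$ with defect at most $Ln$ satisfies
$$\int_{\cI\setminus E}p_A(t)\dd t\le\delta,\qquad\text{where}\quad E:=\{t\in\cI:R^{-1}I\le C_A(t)\le RI\}.$$
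\end{lem}
\begin{proof}
For $x\ge1$, \eqref{cramer} shows that $\cB_{xn}$ lies in the ball $B_x$ of radius $Cx$ about $0$. By Lemma \ref{key},
$$\int_{\cI}\vol(\cO_A(t)\setminus B_x)\dd t\le C(L+1)x^{\beta-1}.$$
Choose $x$ so that this is small, and then choose $R$ large. If $C_A(t)$ has an eigenvalue below $1/R$, then $\cO_A(t)$ is so long that at least half of its volume lies outside $B_x$. If $C_A(t)$ has an eigenvalue above $R$, then $\vol(\cO_A(t)\cap B_x)\le Cx^{d-1}R^{-1/2}$.
\end{proof}

\section{Lower bound}\label{Lower}

For a symmetric Borel set $B$ disjoint from $Q_0$, let $X^B_t:=\int_Be_t\dd M$. This is a stationary field. The next lemma shows that the heaviest cells can be suppressed at a small cost in entropy.

\begin{lem}\label{split}
Normalize at level $n$, and let $K\ge1$. Let $B$ be the union of the cells $Q_k$, $k\ne0$, with $b_k\le K$, and put $X':=X-X^B$. Then $\E|X_t^B|^2\le Kd$, and there is $A_0\in\cA$ such that
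$$\int_{\cI}\sum_i\|A_0^{1/2}X_t'^{\,i}\|^2\dd t=\frac{\tr(I-A_0)}n\le\frac{-\log\det A_0}n\le C\bigl(K^{-1/6}+n^{-1/2}\bigr).$$
\end{lem}
\begin{proof}
We have $\E|X^B_t|^2=n^{-1}\sum_{b_k\le K}b_k\le Kd$. Put $T:=n\int_{\cI}\sum_iX_t'^{\,i}\otimes X_t'^{\,i}\dd t$ and $A_0:=(I+T)^{-1}$. The equality holds because $TA_0=I-A_0$, and the first inequality is $1-x\le-\log x$. The operator $T$ has the same nonzero eigenvalues as the covariance operator of $\sqrt nX'$. Apply Lemma \ref{cells} to the original field, with $\Xi=\sqrt n\,\Xi_n$ and $q=1/6$. By Lemma \ref{basis} we get
$$\log\det(I+T)\le C\Bigl(\sqrt n+\sum_{b_k>K}b_k^{1/6}\Bigr)\le C\bigl(\sqrt n+nK^{-1/6}\bigr).\qedhere$$
\end{proof}

In this section we use the following lemma only with $m=0$. The general case is needed in Section \ref{Dichotomy}.

\begin{lem}\label{holder}
Let $A\in\cA$ and $0\le\epsilon\le\frac12$, and let $h_1,\dots,h_m\in\cH$ satisfy $\sum_jh_j\otimes h_j\le A$. For $\zeta\in\{-1,1\}^m$ put $A_\zeta:=A+\epsilon\sum_j\zeta_jh_j\otimes h_j$. Then for $n\ge3$,
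$$\log\|Z\|_n\ge\log\Bigl(2^{-m}\sum_\zeta\ell(A_\zeta)\Bigr)-\frac{\Ent(A)+m\epsilon^4}n-\frac{8\Ent(A)+m}{n(n-1)} .$$
\end{lem}
\begin{proof}
Since $\frac12A\le A_\zeta\le\frac32A$, the Gaussian measure $\PP_{A_\zeta}$ has a density in $L^2(\PP)$. Let $\mathbb Q$ be the average of these $2^m$ measures, and let $F:=\mathrm d\mathbb Q/\mathrm d\PP_A$. Letting $\varepsilon\downarrow0$ in $\E_{\mathbb Q}Z_\varepsilon$ gives $\E_{\mathbb Q}Z=2^{-m}\sum\ell(A_\zeta)$. Put $s:=1/(n-1)\le\frac12$. The inequalities of H\"older, Cauchy--Schwarz and Jensen give
\begin{equation}\label{H1}
\E_{\mathbb Q}Z\le\|Z\|_n\,\|FD_A\|_{1+s},\qquad
\E(FD_A)^{1+s}=\E_{\mathbb Q}(FD_A)^s\le(\E_{\mathbb Q}F)^s\bigl(\E_{\mathbb Q}D_A^{2s}\bigr)^{1/2}.
\end{equation}

Under $\PP_A$, the family $(g)_{g\in\cH}$ is distributed as a Gaussian family with covariance $A-\sum h_j\otimes h_j$, plus the independent family $\sum_j\vartheta_j\langle h_j,g\rangle$, where the $\vartheta_j$ are iid $\mathcal N(0,1)$. The measure $\mathbb Q$ is obtained by giving the $\vartheta_j$ the law $\frac12\mathcal N(0,1+\epsilon)+\frac12\mathcal N(0,1-\epsilon)$ instead. The density of this law with respect to $\mathcal N(0,1)$ has second moment $\frac12(1-\epsilon^2)^{-1/2}+\frac12(1+\epsilon^2)^{-1/2}\le e^{\epsilon^4}$. Since $F$ is a conditional expectation of a product of $m$ such densities,
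\begin{equation}\label{H2}
\E_{\mathbb Q}F=\E_{\PP_A}F^2\le e^{m\epsilon^4}.
\end{equation}

Next, let $B:=A^{-1}-I$ and $S_\zeta:=B^{1/2}A_\zeta B^{1/2}$. Then $0\le S_\zeta\le2(I-A)$, so $\tr S_\zeta^2\le16\Ent(A)$ by \eqref{eigen}. Moreover, $\tr S_\zeta=\tr(I-A)+\epsilon\sum\zeta_j\beta_j$, where $0\le\beta_j:=\langle Bh_j,h_j\rangle\le\langle A^{-1}h_j,h_j\rangle\le1$. Using $\log(1+x)\ge x-x^2/2$, we find
\begin{align*}
\log\E_{\PP_{A_\zeta}}D_A^{2s}&=-s\log\det A-\tfrac12\log\det(I+2sS_\zeta)\\
&\le2s\Ent(A)-s\epsilon\sum_j\zeta_j\beta_j+16s^2\Ent(A).
\end{align*}
Averaging the exponentials over $\zeta$ gives $\log\E_{\mathbb Q}D_A^{2s}\le2s\Ent(A)+s^2(16\Ent(A)+m)$. Insert this and \eqref{H2} into \eqref{H1}, and note that $s/(1+s)=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(b)]
Normalize at level $n$, and take $K=1$ in Lemma \ref{split}. Then $\Ent(A_0)\le Cn$ and $\int_{\cI}\tr C_{A_0}(t)\dd t\le C$. By the inequality of arithmetic and geometric means and Jensen's inequality, $\ell(A_0)\ge c$. In the original units this says $G_n\ge cV(n)$. Lemma \ref{holder} with $m=0$ gives $G_n\le\|Z\|_{2n}$ for large $n$. Together with part (a) and Property $\fG$, this proves
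\begin{equation}\label{three}
G_n\asymp V(n)\asymp\|Z\|_n .
\end{equation}
The upper tail bound is Markov's inequality. The Paley--Zygmund inequality for $Z^j$ gives
$$\PP\bigl(Z>\tfrac12\|Z\|_j\bigr)\ge\tfrac14\bigl(\|Z\|_j/\|Z\|_{2j}\bigr)^{2j}\ge e^{-Cj},$$
and we take $j=\lfloor n/C\rfloor$.
\end{proof}

Call $A\in\cA$ \emph{almost optimal} at level $n\ge2$ if $e^{-\Ent(A)/n}\ell(A)\ge(1-\frac1n)G_n$. Since $\ell(A)\le G_{2n}e^{\Ent(A)/(2n)}$, it follows from \eqref{three} and \eqref{eigen} that such an $A$ satisfies
\begin{equation}\label{almost}
\Ent(A)\le Cn,\qquad\ell(A)\asymp V(n),\qquad A\text{ has defect at most }Cn .
\end{equation}
Lemma \ref{holder} with $m=0$ now gives $\|Z\|_n\ge(1-C/n)G_n$. This is the first assertion of Theorem \ref{dichotomy}.

\section{Sharpness of the Gaussian bound}\label{Dichotomy}

The two propositions of this section complete the proof of Theorem \ref{dichotomy}. In both we normalize at level $n$, and $n$ tends to infinity along the given sequence.

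The measure $\PP$ tilted by $Z_\varepsilon^n$ is a mixture of Gaussian measures. We show that small energy leaves room for only $e^{o(n)}$ essentially different variance profiles in such a mixture. The principle that a covering bound of this kind validates a mean-field approximation comes from the theory of nonlinear large deviations \cite{CD,Eldan,Austin}, where it is applied to gradients and product measures.

\begin{prop}
If $\cE_n\to0$, then $\limsup\|Z\|_n/G_n\le1$.
\end{prop}
\begin{proof}
Fix $\delta>0$, and let $R$ be given by Lemma \ref{tight} with $L=2(d+1)$. Let $\tau\in(0,\min(\delta,1))$ be small, depending on $\delta$ and $R$. Choose $K$ so that the bound in Lemma \ref{split} is at most $\tau$ for large $n$, and take $B$, $X'$, $A_0$ from that lemma. Let $\varepsilon>0$. All estimates below are uniform in $\varepsilon$.

\noindent\textbf{Step 1: }
For $\mathbf t=(t_1,\dots,t_n)\in\cI^n$ put
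$$A_{\mathbf t}:=\Bigl(A_0^{-1}+\varepsilon^{-1}\sum_{j=1}^n\sum_{i=1}^dX^i_{t_j}\otimes X^i_{t_j}\Bigr)^{-1}\in\cA .$$
The function $D_{A_0}\prod_je^{-|X_{t_j}|^2/(2\varepsilon)}$ is a constant multiple of $D_{A_{\mathbf t}}$. Hence there is a probability measure $\Pi$ on $\cI^n$ such that
\begin{equation}\label{mixture}
\int D_{A_{\mathbf t}}\,\Pi(\mathrm d\mathbf t)=\frac{Z_\varepsilon^nD_{A_0}}{\E_{\PP_{A_0}}Z_\varepsilon^n}\le e^{\tau n}\frac{Z_\varepsilon^n}{\E Z_\varepsilon^n}.
\end{equation}
Here we used $D_{A_0}\le e^{\tau n}$ and the fact that, by \eqref{moment}, decreasing the covariance increases the moments. The operator $A_0-A_{\mathbf t}$ lies between $0$ and $I$ and has rank at most $nd$. So its Hilbert--Schmidt norm is at most $\sqrt{nd}$. Also $\tr(I-A_{\mathbf t})\le(d+1)n$, and so $A_{\mathbf t}$ has defect at most $Ln$.

\noindent\textbf{Step 2: }
Let $\mathcal SA$ be the function $t\mapsto C_A(t)$ computed with $X^B$ in place of $X$. Consider $\mathcal S$ as a linear map from the Hilbert--Schmidt operators to $L^2(\cI;\R^{d\times d})$. Then $\mathcal S\mathcal S^*$ has the kernel $r(s-t)\otimes r(s-t)$, where $r$ is the matrix covariance function of $X^B$. The entries of $r$ are Fourier transforms of measures dominated by the restriction of $\sum_i\mu_{\mathbf e_i}$ to $B$. This restriction gives mass at most $CKa_k/n$ to $Q_k$. By Lemma \ref{energy},
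$$\|\mathcal S\mathcal S^*\|_{\mathrm{HS}}^2\le CK^4\cE_n/n .$$
Therefore at most $CK^4\tau^{-4}\cE_nn=o(n)$ eigenvalues of $\mathcal S\mathcal S^*$ exceed $\tau^2/(nd)$. It follows that all the functions $\mathcal S(A_0-A_{\mathbf t})$ lie within distance $\tau$ of one subspace of dimension $o(n)$. Their norms are at most $Kd$. So the functions $\mathcal SA_{\mathbf t}$ can be covered by $J=e^{o(n)}$ closed balls of radius $2\tau$.

Choose one of these balls whose preimage $\mathcal T\subset\cI^n$ satisfies $\Pi(\mathcal T)\ge1/J$. Let $\mathbb Q$ and $\bar A$ be the averages of $\PP_{A_{\mathbf t}}$ and $A_{\mathbf t}$ with respect to $\Pi(\cdot\mid\mathcal T)$. Then $\bar A\in\cA$ and $\bar A\le A_0$. Since balls are convex, $\|\mathcal SA_{\mathbf t}-\mathcal S\bar A\|_{L^2}\le4\tau$ for $\mathbf t\in\mathcal T$.

\noindent\textbf{Step 3: }
Fix $\mathbf t\in\mathcal T$, write $A=A_{\mathbf t}$, and put
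$$\eta(t):=2\Bigl(\sum_i\|A_0^{1/2}X_t'^{\,i}\|^2\Bigr)^{1/2}+\bigl|\mathcal SA(t)-\mathcal S\bar A(t)\bigr|^{1/2}.$$
Then $\int_{\cI}\eta^2\le C\tau$. Since $X=X^B+X'$ and $A,\bar A\le A_0$, the triangle inequality gives
$$\|\bar A^{1/2}(\xi\cdot X_t)\|\le\|A^{1/2}(\xi\cdot X_t)\|+\eta(t)|\xi|,\qquad\xi\in\R^d .$$
Let $E$ be the set of Lemma \ref{tight} for $A$. If $t\in E$ and $\eta(t)\le\tau^{1/4}$, we get $C_{\bar A}(t)\le(1+\tau^{1/4}\sqrt R)^2C_A(t)$. The rest of $E$ has measure at most $C\sqrt\tau$, and $p_A\le R^{d/2}$ there. Hence, if $\tau$ is small enough,
\begin{equation}\label{close}
\ell(A_{\mathbf t})\le\bigl(1+\tau^{1/4}\sqrt R\bigr)^d\ell(\bar A)+CR^{d/2}\sqrt\tau+\delta\le(1+\delta)\ell(\bar A)+2\delta .
\end{equation}

\noindent\textbf{Step 4: }
The measures $\mathbb Q$ and $\PP_{\bar A}$ have the same covariance. So $\E_{\mathbb Q}\log D_{\bar A}=\Ent(\bar A)$, and the entropy of $\mathbb Q$ relative to $\PP$ is at least $\Ent(\bar A)$. By \eqref{mixture} and Jensen's inequality,
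$$\Ent(\bar A)\le\E_{\mathbb Q}\log\frac{\mathrm d\mathbb Q}{\mathrm d\PP}\le\log J+\tau n+n\log\E_{\mathbb Q}Z_\varepsilon-\log\E Z_\varepsilon^n .$$
Now $\E_{\mathbb Q}Z_\varepsilon\le\sup_{\mathbf t\in\mathcal T}\ell(A_{\mathbf t})$, so \eqref{close} gives
$$\|Z_\varepsilon\|_n\le J^{1/n}e^{\delta}\bigl((1+\delta)G_n+2\delta\bigr).$$
Recall that $G_n\asymp1$. Let $\varepsilon\downarrow0$, then $n\to\infty$, and finally $\delta\downarrow0$.
\end{proof}

When the energy is not small, we find about $n$ localized modes. Randomizing their variances by $\pm\epsilon$ gains local time of order $\epsilon^2$ at an entropy cost of order only $\epsilon^4n$.

\begin{prop}
If $\cE_n\ge c$, then $\liminf\|Z\|_n/G_n>1$.
\end{prop}
\begin{proof}
Let $A$ be almost optimal. By \eqref{almost} and Lemma \ref{tight}, there is a constant $R$ for which the corresponding set $E$ carries at least half of $\ell(A)$. Since $p_A\le R^{d/2}$ on $E$, we have $\vol E\ge c$.

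\noindent\textbf{Step 1: }
We have $a_k\le C\sum_i\min(1,n\mu_{\mathbf e_i}(Q_k))$, and $\En^{1/4}$ is monotone and subadditive. So for some $i$, the measure $\nu$ of Lemma \ref{flat} with $\xi=\mathbf e_i$ and $m=n$ satisfies $\En((\nu(Q_k))_k)\ge c/n$. Take $W$, $S_0$, $U_t$ from that lemma. Lemma \ref{energy} gives
$$\int_E\int_E\langle U_s,U_t\rangle^4\dd s\dd t\ge c_1/n$$
for a constant $c_1>0$. Since $\|U_t\|\le1$, \eqref{bessel} gives $\int_{\cI}\langle g,U_t\rangle^4\dd t\le C\|g\|^4/n$. Thus for any subspace $S$ with $\dim S\le3\eta n$,
$$\int_{\cI}\int_{\cI}\langle P_SU_s,U_t\rangle^4\dd t\dd s\le\frac Cn\int_{\cI}\|P_SU_s\|^2\dd s\le\frac{C\eta}n .$$
Fix $\eta\in(0,1)$ so that the right-hand side is at most $c_1/(16n)$. By Minkowski's inequality in $L^4(E\times E)$, there is $s\in E$ such that $g:=U_s-P_SU_s$ satisfies
\begin{equation}\label{localized}
\int_E\langle g,U_t\rangle^4\dd t\ge\frac{c_1}{16n}.
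\end{equation}
As $\|g\|\le1$, the unit vector $g/\|g\|\perp S$ also satisfies \eqref{localized}.

\noindent\textbf{Step 2: }
By \eqref{eigen} and \eqref{almost}, there is a constant $\delta>0$ such that the span $S_1$ of the eigenvectors of $A$ with eigenvalue below $\delta$ has dimension at most $\eta n$. Let $m:=\lfloor\eta n\rfloor$. Applying Step 1 repeatedly, we find orthonormal vectors $g_1,\dots,g_m$ that are orthogonal to $S_0+WS_1$ and satisfy \eqref{localized}.

Put $h_j:=\sqrt\delta\,Wg_j$. Then $\sum h_j\otimes h_j\le\delta I$ and $h_j\perp S_1$, so $\sum h_j\otimes h_j\le A$. The $i$-th coordinate of $y_j(t):=\E(h_jX_t)\in\R^d$ is $\sqrt\delta\langle g_j,U_t\rangle$. Hence
$$\sum_{j=1}^m\int_E|y_j(t)|^4\dd t\ge c .$$

\noindent\textbf{Step 3: }
Let $A_\zeta$ be as in Lemma \ref{holder}. By Fourier inversion,
\begin{align*}
2^{-m}\sum_\zeta\ell(A_\zeta)&=(2\pi)^{-d}\int_{\cI}\int_{\R^d}e^{-\xi\cdot C_A(t)\xi/2}\prod_j\cosh\Bigl(\frac\epsilon2(\xi\cdot y_j(t))^2\Bigr)\dd\xi\dd t\\
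&\ge\ell(A)+\frac{\epsilon^2}{8(2\pi)^d}\sum_j\int_E\int_{\R^d}e^{-R|\xi|^2/2}(\xi\cdot y_j(t))^4\dd\xi\dd t .
\end{align*}
This is at least $(1+c\epsilon^2)\ell(A)$, with $c$ independent of $\epsilon$. Lemma \ref{holder} yields
$$\liminf\|Z\|_n/G_n\ge(1+c\epsilon^2)e^{-\epsilon^4},$$
which exceeds $1$ for small $\epsilon>0$.
\end{proof}

\section{Growth exponents}\label{Exponents}

By uniqueness of the spectral measure, Property $\mathfrak S$ implies
\begin{equation}\label{covariant}
\mu_\xi(\omega^\alpha\circ B)=\mu_{\omega^{-\bH^\dagger}\xi}(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{selfsimilar}]
(a) Rescale $\alpha$ and $H$ so that $\min\alpha_i=1$. For $\xi\ne0$ the measure $\mu_\xi$ charges infinitely many cells. So the closed star-shaped set $\cB_m$ contains no ray, and $V(m)<\infty$.

Fix $\xi$, $m>0$ and $\omega\ge1$, and let $\nu\le\mu_\xi$ be the measure of Lemma \ref{flat}. For $k\ne0$, let $\nu_k$ be the average over $x\in[0,1/|k|]$ of the images of $\nu|_{Q_k}$ under $u\mapsto e^{x\alpha}\circ u$. By \eqref{covariant}, $\nu_k\le e^{2H}\mu_\xi$. The measure $\nu_k$ lives outside $Q_0$ and within a bounded distance of $Q_k$. The largest coordinate of a point of $Q_k$ moves at speed at least $c|k|$ under this flow. So the point spends a fraction at most $C/\omega$ of the time in any given box $\omega^{-\alpha}\circ Q_l$. Therefore $\tilde\nu:=\sum_k\nu_k$ satisfies $\tilde\nu\le C\mu_\xi$ and $\tilde\nu(\omega^{-\alpha}\circ Q_l)\le C/(\omega m)$. Its total mass is $\sigma_m^2(\xi)$, and so
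$$\sigma_m^2(\xi)\le C_1^2\sum_{l\ne0}\min\Bigl(\frac1{\omega m},\mu_\xi(\omega^{-\alpha}\circ Q_l)\Bigr)=C_1^2\,\sigma_{\omega m}^2(\omega^H\xi)$$
for some $C_1\ge1$. By \eqref{scaling}, $V(\omega m)\le C_1^d\omega^{Hd}V(C_1^2m)$. As $m>0$ and $\omega\ge1$ are arbitrary, Property $\fG$ holds with $\beta=Hd$.

(b) Put $v_j(\xi):=|2^{-j\bH^\dagger}\xi|^2$. By \eqref{covariant}, the restriction of $\mu_\xi$ to the shell $2^{j\alpha}\circ\cR$ has mass $\asymp v_j(\xi)$. In particular $\sum_{j\ge i}v_j(\xi)\le Cv_i(\xi)$, because spectral measures are finite away from $0$. For $j\ge0$ this restriction is carried by at most $C2^{jD}$ cells, and gives mass at most $C2^{-jD}v_j(\xi)$ to each cell. Hence, for all $j$ larger than a constant,
$$c\min\bigl(2^{jD}/n,\;v_j(\xi)\bigr)\le\sigma_n^2(\xi)\le C\,2^{jD}/n+Cv_j(\xi).$$
Let $2^{JD}\le n<2^{(J+1)D}$. Take $j=J+L$ on the left and $j=J-L$ on the right, where $L$ is a large constant. For large $n$, we see that $\cB_n$ lies between two constant multiples of the ellipsoid $\{v_J\le1\}$. So $V(n)\asymp2^{J\tr\bH}\asymp n^{\tr\bH/D}$, and Theorem \ref{order} applies.
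\end{proof}

\begin{remark}
Suppose that $D=\sum\alpha_i$, as for fractional Brownian motion. The proof shows that the weights \eqref{defa} have mass at least $cn$ in a box with $O(n)$ lattice points. By Cauchy--Schwarz, $\cE_n\ge c$, so the Gaussian bound is not sharp for these fields.
\end{remark}

\begin{proof}[Proof of Corollary \ref{intersection}]
The scalar projections of the field of differences are the sums $\sum_i\eta_i\cdot X^{(i)}_{t_i}$ with $\sum_i\eta_i=0$, and $(\eta_1,\dots,\eta_{q-1})$ is a volume-preserving linear function of $\xi$. The $q$ terms have their spectra in $q$ coordinate subspaces, and a cell other than $Q_0$ meets at most one of these. Hence $\sigma_n^2(\xi)=\sum_i\sigma_{n,i}^2(\eta_i)$, where $\sigma_{n,i}$ refers to $X^{(i)}$. By \eqref{scaling}, for fixed $x>0$ the set $\{\sigma_{n,i}\le x\}$ is a ball of radius $\asymp n^{\lambda_i/d}$. Using $x=1$ and $x=q^{-1/2}$, we get $V(n)\asymp n^{\lambda_1+\dots+\lambda_{q-1}}$. Now apply Theorem \ref{order}.
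\end{proof}

\section{Existence and value of the limit}\label{Limit}

In this section the coordinates of $X$ are iid. Then $\cB_n$ is a ball, of radius $r_n$ say, and we take $\Xi_n=r_nI$. A \emph{weight} is a bounded measurable function $w$ from $\cI$ to the nonnegative definite $d\times d$ matrices, extended by $0$ outside $\cI$. Put
$$T_w:=\int_{\cI}\sum_{i,j}w_{ij}(t)X^i_t\otimes X^j_t\dd t,\qquad
\Lambda(w):=\log\det(I+T_w)=-2\log\E e^{-\frac12\int X_t\cdot w(t)X_t\dd t}.$$
We call $w$ \emph{admissible} if $(\det w)^{1/(d+2)}$ is a probability density.

\begin{prop}\label{weights}
Assume Property $\fG$. Let $\Theta\ge0$ be continuous, increasing, and regularly varying at infinity with index $\gamma\in(0,1)$. Suppose that, as $s\to\infty$:
\begin{itemize}
\item[(i)] for each $\delta>0$ there is a bounded probability density $\rho$ on $\cI$ such that $\Lambda(s\rho^{1+2/d}I)\le(1+\delta+o(1))\,d\,\Theta(s)$;
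\item[(ii)] for each $R$, $\Lambda(sw)\ge(1-o(1))\,d\,\Theta(s)$ uniformly over admissible $w\le RI$.
\end{itemize}
Define $s_n$ by $\gamma\Theta(s_n)=n$. Then $G_n\sim\bigl(e^{1-1/\gamma}s_n/(2\pi n)\bigr)^{d/2}$.
\end{prop}
\begin{proof}
Let $w=\rho^{1+2/d}I$ and $A=(I+T_{sw})^{-1}$. Define $y$ by $ndy=\tr(I-A)=s\int\rho^{1+2/d}\tr C_A$. Then $\Ent(A)=\frac12(\Lambda(sw)-ndy)$, and by Jensen's inequality
$$\ell(A)\ge\int_{\{\rho>0\}}\rho\,\Bigl(\frac{2\pi}d\rho^{2/d}\tr C_A\Bigr)^{-d/2}\dd t\ge\Bigl(\frac s{2\pi ny}\Bigr)^{d/2}.$$
Since $e^y/y\ge e$, it follows that for every $s>0$
\begin{equation}\label{Glower}
G_n\ge\Bigl(\frac{es}{2\pi n}\Bigr)^{d/2}e^{-\Lambda(sw)/(2n)}.
\end{equation}

Conversely, let $A$ be almost optimal. By \eqref{almost} and Lemma \ref{tight}, there is a set $E$ on which $R^{-1}I\le r_n^2C_A\le RI$ and for which $\ell_E:=\int_Ep_A\ge(1-\delta)\ell(A)$, with $R$ independent of $n$. Put
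$$\rho:=\mathbf 1_Ep_A/\ell_E,\qquad s:=2\pi n\,\ell_E^{2/d},\qquad w:=\frac ns\,\rho\,C_A^{-1},$$
with $w=0$ off $E$. Then $\det w=\rho^{d+2}$, so $w$ is admissible. Since $\ell_E\asymp r_n^d$, the weight $w$ is bounded uniformly in $n$, and $s\to\infty$. Also $\int\tr(swC_A)=nd$. The entropy inequality $\Ent(A)\ge\E_{\PP_A}Y-\log\E e^Y$, with $Y=-\frac s2\int X_t\cdot wX_t\dd t$, gives $\Ent(A)\ge\frac12(\Lambda(sw)-nd)$. Hence
\begin{equation}\label{Gupper}
(1-\delta)\bigl(1-\tfrac1n\bigr)G_n\le\Bigl(\frac{es}{2\pi n}\Bigr)^{d/2}e^{-\Lambda(sw)/(2n)}.
\end{equation}

The uniform convergence theorem and Potter's bounds \cite[Section 1.5]{BGT} give
$$\sup_{s>0}se^{-(1\pm\delta)\Theta(s)/n}\sim s_n\sup_{x>0}xe^{-(1\pm\delta)x^\gamma/\gamma}=s_n\bigl((1\pm\delta)e\bigr)^{-1/\gamma},$$
with the supremum attained at $s\asymp s_n$. Combine \eqref{Glower} with (i), combine \eqref{Gupper} with (ii), and let $\delta\downarrow0$.
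\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Let $\mathsf N(s):=\#\{k:m_k>1/s\}$ and $\Theta(s):=\sum_k\log(1+sm_k)$. By regular variation,
$$\sum_k\min(1,sm_k)\sim\frac{\mathsf N(s)}{1-\gamma},\qquad
\Theta(s)=\int_0^\infty\frac{\mathsf N(s/x)}{1+x}\dd x\sim\frac\pi{\sin\pi\gamma}\,\mathsf N(s).$$
The first relation gives $nr_n^2\asymp1/m_n^*$. So $V(n)$ is comparable to $(nm_n^*)^{-d/2}$, which is regularly varying with index $\lambda<1$, and Property $\fG$ holds.

It also gives $a_k\asymp\min(1,m_k/m_n^*)$. Thus $c\mathbf 1_{S_n}\le a\le\mathbf 1_{S_{Kn}}+a'$ for each integer $K$, where $\|a'\|_1\le Cn$ and $\|a'\|_\infty\le CK^{-1/\gamma}$ for large $n$. By Lemma \ref{energy}, $\cE_n\to0$ if and only if $\En(\mathbf 1_{S_n})=o(n^3)$.

By Theorem \ref{dichotomy}, it remains to compute $G_n$. Since $s_n\sim(\sin\pi\gamma/(\pi\gamma))^{1/\gamma}/m_n^*$, we need only check the hypotheses of Proposition \ref{weights}. Condition (i) holds with $\rho=1$, because $\Lambda(sI)=d\,\Theta(s)$. For (ii), we claim that every weight satisfies
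\begin{equation}\label{GT}
\Lambda(w)\ge\int_{\cI}\tr\Theta(w(t))\dd t .
\end{equation}
By approximation we may assume that $m_k>0$ for all $k\in\Z^N$. Let $L$ be the inverse of the covariance operator on $L^2(\cI;\mathbb C^d)$. Its eigenfunctions are the exponentials, with eigenvalues $1/m_k$. Integrating the identity
$$\frac{\mathrm d}{\mathrm dy}\Lambda(yw)=\tr\bigl(w(L+yw)^{-1}\bigr)=\int_0^\infty\tr\bigl(we^{-x(L+yw)}\bigr)\dd x$$
over $y\in[0,1]$, we obtain $\Lambda(w)=\int_0^\infty\tr(e^{-xL}-e^{-x(L+w)})\,x^{-1}\mathrm dx$. The Golden--Thompson inequality \cite[Chapter 8]{Simon} gives
$$\tr e^{-x(L+w)}\le\tr\bigl(e^{-xL}e^{-xw}\bigr)=\sum_ke^{-x/m_k}\int_{\cI}\tr e^{-xw(t)}\dd t ,$$
and \eqref{GT} follows from Frullani's integral.

Now let $w\le RI$ be admissible, with $\det w=\rho^{d+2}$. Since $x\mapsto\Theta(e^x)$ is convex,
$$\Lambda(sw)\ge d\int_{\cI}\Theta(s\rho^{1+2/d})\dd t=d\,\Theta(s)\Bigl(\int_{\cI}\rho^{\gamma(1+2/d)}\dd t+o(1)\Bigr)$$
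uniformly in $w$. The last integral is at least $1$, because $\gamma(1+2/d)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $\mu$ be the spectral measure of a coordinate. It has regular dimension $D$, so by the proof of Theorem \ref{selfsimilar}(b), Property $\fG$ holds and $r_n\asymp n^{H/D}$. For large $s$ put $\omega:=s^{1/(D+2H)}$, so that $\omega^D=s^\gamma$. For $K\ge2$ let $\Sigma_K:=\{u\in\Sigma:1/K\le|u|\le K\}$, and let $\nu$ be the restriction of $s\mu$ to $\omega\Sigma_K$. It has density $f(u/\omega)$ with respect to surface measure. So it gives mass at most $C_K$ to any unit cube, and its total mass is at most $C_K\omega^D$.

\noindent\textbf{Step 1: }
We show that there is a bounded nonincreasing function $\psi_K$, tending to $0$ at infinity, such that for all large $\omega$
\begin{equation}\label{overlap}
(\nu*\nu)(Q_k)\le\psi_K(|k|)\,\omega^D .
\end{equation}
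The left-hand side equals $\int\nu(Q_k+u)\,\nu(\mathrm du)\le C_K\omega^D$. For $k\ne0$ it is at most $C_K\omega^D$ times the area of
$$F(z,\eta):=\{u\in\Sigma_K:\dist(u+z,\Sigma_K)\le\eta|z|\},\qquad z=k/\omega,\quad\eta=\sqrt N/|k| .$$
So it suffices to show that this area tends to $0$ with $\eta$, uniformly in $z\ne0$.

Otherwise there are $\eta_j\to0$ and $z_j\ne0$ for which the areas stay bounded below. The $z_j$ are bounded, so we may assume that $z_j\to z$ and $z_j/|z_j|\to v$. The set of points $u$ that lie in infinitely many $F(z_j,\eta_j)$ has positive area. If $z=0$, then $v\in T_u$ for all these $u$. If $z\ne0$, they lie in $\Sigma\cap(\Sigma-z)$. Two $C^1$ manifolds of the same dimension have the same tangent space at almost every common point. So for almost all these $u$, the space $T_u=T_{u+z}$ contains both $u$ and $u+z$, and hence $z$. Both cases contradict the assumption that $\Sigma$ is curved.

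\noindent\textbf{Step 2: }
We show that $\cE_n\to0$. Take $s=n^{1/\gamma}$, so that $\omega^D=n$ and $a_k\asymp\min(1,s\mu(Q_k))$. At most $CK^{-D}n$ cells meet $\Sigma\cap\{|u|<\omega/K\}$, and $s\mu(|u|>K\omega)\le CK^{-2H}n$. Hence $a_k\le C\nu(Q_k)+a'_k$, where $\|a'\|_\infty\le C$ and $\|a'\|_1\le CK^{-2H}n$. By Lemma \ref{energy} and \eqref{overlap}, for every $L\ge1$,
$$\En(a)\le C\sum_k(\nu*\nu)(Q_k)^2+CK^{-6H}n^3\le C_K\bigl(L^Nn^2+\psi_K(L)n^3\bigr)+CK^{-6H}n^3 .$$
Divide by $n^3$, and let $n$, $L$ and $K$ tend to infinity in this order.

\noindent\textbf{Step 3: }
Let $w\le RI$ be a weight; constants may now depend on $R$. Let $S_w\ge0$ be the operator on $L^2(\nu;\mathbb C^d)$ with kernel $\hat w(u'-u)$. We show that
\begin{equation}\label{annulus}
\bigl|\Lambda(sw)-\log\det(I+S_w)\bigr|\le\bigl(CK^{-H}+o(1)\bigr)\omega^D .
\end{equation}
Adding a constant random vector to a field changes the operator $J$ in the proof of Lemma \ref{cells} by an operator of rank at most $d$. If the variances are bounded, interlacing shows that this changes $\Lambda(sw)$ by $O(\log s)$. Up to such a vector, $X$ is the sum of three independent fields: $X^B$ for $B=\omega\Sigma_K$, $X^B$ for $B=\{|u|>K\omega\}$, and $\int_{|u|<\omega/K}(e_t-1)\dd M$.

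The quantity $\Lambda(sw)$ is increasing and subadditive as a function of the covariance. For the first field it equals $\log\det(I+S_w)$. For the second it is at most the corresponding trace, which is at most $CK^{-2H}\omega^D$. For the third, we use Lemma \ref{cells} with $q=\gamma/2$ and the bound $(s\mu(Q_k))^{\gamma/2}\le C(\omega/|k|)^{D/2}$. Summing over the cells that meet $\Sigma\cap\{|u|<\omega/K\}$ gives at most $CK^{-D/2}\omega^D+o(\omega^D)$. This proves \eqref{annulus}.

\noindent\textbf{Step 4: }
Let $\chi$ be a smooth probability density supported in the unit ball, and let $w_\delta:=w*\delta^{-N}\chi(\cdot/\delta)$ for $0<\delta<1$. We have $\|S_w\|_{\mathrm{HS}}^2=\int|\hat w|^2\dd(\nu*\nu)$. By Lemma \ref{sieve} and \eqref{overlap}, for every $L\ge1$,
$$\|S_{w_\delta}\|_{\mathrm{HS}}^2\le\|S_w\|_{\mathrm{HS}}^2\le C_K\omega^D,\qquad
\|S_w-S_{w_\delta}\|_{\mathrm{HS}}^2\le C_K\bigl(\delta^2L^2+\psi_K(L)\bigr)\omega^D .$$
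The two operators have the same trace. So along the segment joining them, the derivative of $\log\det(I+S)$ is $-\tr[S(I+S)^{-1}(S_w-S_{w_\delta})]$. Hence
\begin{equation}\label{smooth}
\omega^{-D}\bigl|\log\det(I+S_w)-\log\det(I+S_{w_\delta})\bigr|\longrightarrow0\quad\text{as }\delta\downarrow0,
\end{equation}
uniformly in $w$ and $\omega$.

\noindent\textbf{Step 5: }
For fixed $\delta$ we use the classical method of traces for Szeg\H{o} limit theorems \cite{GS}. The functions $\hat w_\delta$ are equicontinuous and rapidly decreasing, uniformly in $w$. So the operators $S_{w_\delta}$ are uniformly bounded, by the Schur test. For $j\ge1$, with $u_{j+1}:=u_1$,
$$\tr S_{w_\delta}^j=\int\tr\prod_{i=1}^j\hat w_\delta(u_{i+1}-u_i)\;\nu(\mathrm du_1)\cdots\nu(\mathrm du_j).$$
Put $u_1=\omega u$, where $u$ is an interior point of $\Sigma_K$. As $\omega\to\infty$, the measure $\nu(\omega u+\cdot)$ converges vaguely to $f(u)$ times Lebesgue measure on $T_u$. The restriction of $\hat w_\delta$ to $T_u$ is the Fourier transform of $\cP_uw_\delta$. By dominated convergence and Fourier inversion,
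$$\omega^{-D}\tr S_{w_\delta}^j\longrightarrow\int_{\Sigma_K}\int_{T_u}\tr\bigl(f(u)\cP_uw_\delta(y)\bigr)^j\dd y\dd u ,$$
uniformly in $w$. Approximating $x^{-1}\log(1+x)$ by polynomials, we get
\begin{equation}\label{szego}
\omega^{-D}\log\det(I+S_{w_\delta})\longrightarrow\int_{\Sigma_K}\int_{T_u}\log\det\bigl(I+f(u)\cP_uw_\delta(y)\bigr)\dd y\dd u ,
\end{equation}
again uniformly in $w$. As $K\to\infty$, the right-hand side tends to $\cF(w_\delta)$, uniformly in $w$ and $\delta$, where
$$\cF(w):=\frac\pi{D\sin\pi\gamma}\int_\Gamma f(\theta)^\gamma\int_{T_\theta}\tr\bigl(\cP_\theta w(y)\bigr)^\gamma\dd y\dd\theta .$$
Here we used $\int_0^\infty\log(1+xr^{-D/\gamma})\,r^{D-1}\mathrm dr=\pi x^\gamma/(D\sin\pi\gamma)$.

\noindent\textbf{Step 6: }
The functional $\cF$ is concave and translation invariant, so $\cF(w_\delta)\ge\cF(w)$. Also $\cF(w_\delta)\to\cF(w)$ as $\delta\downarrow0$ for fixed $w$. In \eqref{annulus}--\eqref{szego}, choose first $K$, then $\delta$, and then let $s\to\infty$. We obtain $s^{-\gamma}\Lambda(sw)\to\cF(w)$ for each $w$, and $s^{-\gamma}\Lambda(sw)\ge\cF(w)-o(1)$ uniformly over $w\le RI$.

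Let $\det w=\rho^{d+2}$. By the inequality of means and the concavity of $\det^{1/d}$,
$$\tr(\cP_\theta w)^\gamma\ge d\,(\det\cP_\theta w)^{\gamma/d}\ge d\,\bigl(\cP_\theta(\rho^{1+2/d})\bigr)^\gamma,$$
with equality for $w=\rho^{1+2/d}I$. H\"older's inequality gives $\cP_\theta(\rho^{1+2/d})\ge c(\cP_\theta\rho)^{1+2/d}$. Since $\gamma(1+2/d)>1$ and $\cP_\theta\rho$ is a probability density on a bounded set, $b>0$. Taking $\rho=1$ shows that $b<\infty$.

So Proposition \ref{weights} applies with $\Theta(s)=bs^\gamma/\gamma$ and $s_n=(n/b)^{1/\gamma}$. It gives $G_n\sim(2\pi b^{1/\gamma})^{-d/2}(n/e)^\lambda$. Step 2 and Theorem \ref{dichotomy} give the limit of the moments, and Theorem \ref{Kasahara} gives the limit of the tail.
\end{proof}

\begin{remark}
Step 2 has a fractal counterpart. Cladek and Tao \cite{CT} prove a power saving for the additive energy of Ahlfors regular measures of non-integer dimension. Suppose that $\mu$ is the product of $r^{-1-2H}\mathrm dr$ and such a measure of dimension $D-1$ on the sphere, with $Hd<D$. Their bound, applied on each annulus, can replace \eqref{overlap} in Step 2. Hence $\|Z\|_n\sim G_n$ for these fields too.
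\end{remark}

\section{Appendix}

\begin{lem}\label{sieve}
For a finite complex measure $m$ on $\R^N$ and for $w\in L^2(\cI)$,
$$\int_{[-1,1]^N}|\hat m(t)|^2\dd t\le C_N\sum_k|m|(Q_k)^2,\qquad\sum_k\sup_{Q_k}|\hat w|^2\le C_N\|w\|_{L^2}^2 .$$
\end{lem}
\begin{proof}
Bound the indicator of $[-1,1]^N$ by $C_Ne^{-\pi|t|^2}$. The first integral is then at most $C_N\iint e^{-\pi|u-u'|^2}|m|(\mathrm du)|m|(\mathrm du')$. Split this over pairs of cells and use $2xy\le x^2+y^2$. The second inequality is the dual of the first, for measures with one atom in each cell.
\end{proof}

\begin{lem}\label{energy}
On nonnegative summable sequences, $\En^{1/4}$ is monotone and subadditive, and $\En(a)\le\|a\|_\infty\|a\|_1^3$. Let $\nu$ be a finite symmetric measure, and put $\mathsf e:=\En((\nu(Q_k))_k)$. Then $\mathsf e\asymp\sum_k(\nu*\nu)(Q_k)^2$. For any complex measure $m$ with $|m|\le\nu$ and any Borel set $E\subset\cI$,
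$$\int_{\cI}\int_{\cI}|\hat m(s-t)|^4\dd s\dd t\le C\mathsf e,\qquad\int_E\int_E\hat\nu(s-t)^4\dd s\dd t\ge c\,(\vol E)^2\,\mathsf e .$$
The constants depend only on $N$.
\end{lem}
\begin{proof}
The number $\En(a)^{1/4}$ is the $L^4$ norm of the Fourier series with coefficients $a_k$, which gives subadditivity. Monotonicity and the bound by $\|a\|_\infty\|a\|_1^3$ are immediate. Since $Q_k+Q_l\subset k+l+[-1,1]^N$, we have $\mathsf e\asymp\sum_k(\nu*\nu)(Q_k)^2$. The upper bound for the integral is then Lemma \ref{sieve} applied to $m*m$.

The last integral equals $\int|\hat{\mathbf 1}_E|^2\dd\nu^{*4}$, and $|\hat{\mathbf 1}_E(u)|\ge\frac12\vol E$ for $|u|_\infty\le1/(8N)$. By symmetry, the $\nu^{*4}$-measure of this neighborhood of $0$ is at least $\sum_Q(\nu*\nu)(Q)^2$, where $Q$ runs over a partition of $\R^N$ into cubes of side $1/(8N)$. By Cauchy--Schwarz this sum is at least $c\,\mathsf e$.
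\end{proof}

\begin{lem}\label{cells}
Let $B$ be a symmetric Borel set disjoint from $Q_0$, let $\Xi$ be a $d\times d$ matrix with columns $\xi_i$, and let $0<q\le\frac12$. The covariance operator $T$ of $\Xi^\dagger(X-X^B)$ on $L^2(\cI;\R^d)$ satisfies
$$\log\det(I+T)\le C_q\sum_{i=1}^d\Bigl(|\xi_i|^{2q}+\sum_{k\ne0}\mu_{\xi_i}(Q_k\setminus B)^q\Bigr),$$
where $C_q$ does not depend on $\Xi$ or $B$.
\end{lem}
\begin{proof}
We complexify all spaces. Write $T=JJ^*$, where $(Jg)(t):=\E[g\,\Xi^\dagger(X_t-X^B_t)]$. Then $\log\det(I+T)\le C_q\tr|J|^{2q}$, and $J\mapsto\tr|J|^{2q}$ is subadditive because $2q\le1$ \cite{McCarthy}. A term $\varphi(t)Y$ in one coordinate of the field contributes to $J$ an operator of rank one and norm $\|\varphi\|_{L^2}\|Y\|_2$.

By \eqref{spectral}, $X_t-X_t^B$ is the sum of an affine function of $t$ that does not depend on $B$, of $\int_{Q_0}(e_t-1)\dd M$, and of the terms $\int_{Q_k\setminus B}e_t\dd M$ for $k\ne0$. On $Q_k$, expand
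$$e_t(u)=e_t(k)\sum_{\mathbf j}\frac{(2\pi i)^{|\mathbf j|}}{\mathbf j!}\,t^{\mathbf j}(u-k)^{\mathbf j}$$
over multi-indices $\mathbf j$. For $k\ne0$ and the $i$-th coordinate, the term with index $\mathbf j$ has norm at most $\mu_{\xi_i}(Q_k\setminus B)^{1/2}\pi^{|\mathbf j|}/\mathbf j!$. For $k=0$ only $\mathbf j\ne0$ occurs, and the norm is at most $C|\xi_i|\pi^{|\mathbf j|}/\mathbf j!$. The affine part consists of $N+1$ terms of norm at most $C|\xi_i|$. Summing the $2q$-th powers gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.}, 47, 2019. arXiv:1810.07278.

\bibitem{BMX} D. Baraka, T. Mountford, and Y. Xiao. H\"older properties of local times for fractional Brownian motions. \emph{Metrika}, 69:125--152, 2009.

\bibitem{Berman} S. M. Berman. Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.}, 23:69--94, 1973.

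\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.

\bibitem{Chen} X. Chen. \emph{Random Walk Intersections: Large Deviations and Related Topics}. American Mathematical Society, 2010.

\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'nski, and Q.-M. Shao. Large deviations for local times and intersection local times of fractional Brownian motions and Riemann--Liouville processes. \emph{Ann. Probab.}, 39(2):729--778, 2011.

\bibitem{CT} L. Cladek and T. Tao. Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle. \emph{Ars Inven. Anal.}, Paper No. 1, 2021.

\bibitem{Eldan} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.}, 28, 2018. arXiv:1612.04346.

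\bibitem{GS} U. Grenander and G. Szeg\H{o}. \emph{Toeplitz Forms and Their Applications}. University of California Press, 1958.

\bibitem{KM} K. Kalbasi and T. Mountford. On the probability distribution of the local times of diagonally operator-self-similar Gaussian fields with stationary increments. \emph{Bernoulli}, 26(2):1504--1534, 2020. arXiv:1910.05650.

\bibitem{Kasahara} Y. Kasahara. Tauberian theorems of exponential type. \emph{J. Math. Kyoto Univ.}, 18(2):209--219, 1978.

\bibitem{KKO} Y. Kasahara, N. K\^ono, and T. Ogawa. On tail probability of local times of Gaussian processes. \emph{Stochastic Process. Appl.}, 82(1):15--21, 1999.

\bibitem{Lee} C. Y. Lee. Local nondeterminism and local times of the stochastic wave equation driven by fractional-colored noise. arXiv:2105.05084.

\bibitem{LeeXiao} C. Y. Lee and Y. Xiao. Local times of anisotropic Gaussian random fields and stochastic heat equation. arXiv:2308.13732.

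\bibitem{LuanXiao} N. Luan and Y. Xiao. Spectral conditions for strong local nondeterminism and exact Hausdorff measure of ranges of Gaussian random fields. arXiv:1109.2157.

\bibitem{McCarthy} C. A. McCarthy. $c_p$. \emph{Israel J. Math.}, 5:249--271, 1967.

\bibitem{Pitt} L. D. Pitt. Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.}, 27(2):309--330, 1978.

\bibitem{Simon} B. Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.

\bibitem{Xiao} Y. Xiao. Strong local nondeterminism and sample path properties of Gaussian random fields. In \emph{Asymptotic Theory in Probability and Statistics with Applications}, pages 136--176. International Press, 2008.

\bibitem{Yaglom} A. M. Yaglom. Some classes of random fields in $n$-dimensional space, related to stationary random processes. \emph{Theory Probab. Appl.}, 2:273--320, 1957.

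\end{thebibliography}

\end{document}
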